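\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par{\bf Proof:}}{\hfill$\Box$\par}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}^3}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\inv}{{-1}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}
\parskip 6pt
\parindent 0pt

\begin{center}
{\Large\bf Causal diamonds and the measurement of geometry\\[4pt] in (2+1)-gravity}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine when an observer can reconstruct a flat (2+1)-spacetime of genus
$g\geq 2$ from returning lightrays. For every observer, accelerated or not, this
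becomes possible once the lightrays span the first homology of the spacetime. The
observer can recognise this moment without knowing the genus. Before it, no signal
sent and received by the observer determines the spacetime, and the remaining
ambiguity is generated by the Wilson loops of the curves outside a subsurface. We
derive the optimal lower bound, of order $g^2$, on the factor by which the
cosmological time grows during the measurement. For a generic worldline, the return
times alone determine the spacetime, at the same moment. For an observer in free
fall they can fail to do so at all times.
\end{abstract}

\section{Introduction}

The vacuum solutions of (2+1)-gravity are classified by finitely many holonomies
\cite{mess,bb}. This makes the theory a useful model for a question that is hard in
higher dimensions: how can an observer, who has access only to a single worldline,
measure the diffeomorphism invariant observables?

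For vanishing cosmological constant, an answer was given by Meusburger
\cite{icht,ichb,ichw} and is summarised in \cite{source}. An observer in free fall
emits light and records the return times, directions and frequency shifts of the
lightrays that come back. These data determine the holonomies in finite eigentime,
by a procedure based on the Dirichlet region of a Fuchsian group. Bonsante,
Meusburger and Schlenker \cite{bms} later treated a different measurement, that of
background radiation. They recover spacetimes grafted along multicurves in finite
eigentime, up to an ambiguity involving finite covers.

These results give sufficient conditions for reconstruction. They do not say when
it first becomes possible, what can be known earlier, or whether a clock would
suffice. In this paper we answer these questions. Our results apply to all future
complete, maximally globally hyperbolic flat spacetimes with a compact Cauchy
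surface of genus $g\geq2$.
\begin{enumerate}
\item For an arbitrary observer, let $t_*$ be the time at which the returning
lightrays first span the rational homology of the spacetime. This time is finite.
After $t_*$, the measurements determine the spacetime among those of all genera,
and at most $3g-1$ homotopy classes of lightrays are needed. Before $t_*$,
uncountably many non-isometric spacetimes give the same outcome for every signal
that the observer sends and receives (Theorem \ref{main}).
\item Before $t_*$, the observer knows the holonomies of a subsurface. The
undetermined degrees of freedom are exactly those generated by grafting and
earthquakes along curves in its complement (Theorem \ref{fibre}). This connects
the measurements to the other main result in \cite{source}, which identifies the
Wilson loops as the generators of these transformations.
\item The cosmological times $T_0$ at the start of the experiment and $T_*$ at
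$t_*$ satisfy the optimal inequality (Theorem \ref{bound})
\begin{align*}
\sqrt{T_*/T_0}+\sqrt{T_0/T_*}\;\geq\;1\big/\sin\tfrac{\pi}{4g+2}.
\end{align*}
\item For a generic worldline, the first two results hold with the unlabelled
return times as the only optical data (Theorem \ref{clock}). For observers in free
fall, return times are in general insufficient (Theorem \ref{homophonic}).
\end{enumerate}
To cover all observers in the first two results, we add one measurement to those of
\cite{source}, the radius of the returning wavefront. It is needed only when the
lightrays in a homotopy class are all parallel.

Section \ref{backgr} collects the required facts about flat spacetimes. In Section
\ref{meas} we compute holonomies from lightrays, and in Section \ref{diamonds} we
show that the measured holonomies generate the fundamental group of a subsurface.
Section \ref{recon} contains the reconstruction theorems, Section \ref{cosmo} the
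bound on the cosmological time and Section \ref{clocks} the results on clocks.

\section{Vacuum spacetimes in (2+1)-gravity}\label{backgr}

\subsection{Classification and geometry}

We denote by $\MM$ Minkowski space with signature $(-,+,+)$, by $\hyp$ the
hyperboloid of future unit timelike vectors and by $P_3=SO^+(2,1)\ltimes\RR^3$ the
Poincar\'e group. An element $\lambda=(v,\ba)\in P_3$ acts by $x\mapsto vx+\ba$. We
write $x\ll y$ if $y-x$ is future timelike and $x\leq y$ if it is future causal or
zero. A {\em spacetime} is a future complete, maximally globally hyperbolic flat
Lorentzian 3-manifold $M$ with a closed oriented Cauchy surface $S$ of genus
$g\geq 2$. We use the following results of \cite{mess,bonsante,bb}.

\begin{description}
\item[Holonomies.] One has $M=\Omega_H/H$, where $H\cong\pi_1(S)$ is a subgroup of
$P_3$ whose Lorentzian component maps it isomorphically onto a cocompact Fuchsian
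group $\Gamma$. Every such subgroup occurs. It determines the domain
$\Omega=\Omega_H\subset\MM$, which is open, convex and contains the future of each
of its points.
\item[Maximality.] $M$ contains a smooth Cauchy surface that is strictly convex
towards the future. Any globally hyperbolic flat manifold with such a Cauchy
surface and with holonomy group $H$ embeds into $\Omega_H/H$, and the embedding
maps Cauchy surfaces to Cauchy surfaces.
\item[Cosmological time.] The cosmological time $T$ increases along causal curves
at least by their length, and its level sets $M_T$ are Cauchy surfaces. There are
continuous equivariant maps $r:\Omega\to\partial\Omega$ and $N:\Omega\to\hyp$ with
\begin{align}\label{ct}
x=r(x)+T(x)N(x),\qquad (z-r(x))\cdot N(x)\leq 0\quad\forall z\in\overline\Omega.
\end{align}
They are constant on the rays $r(x)+\RR^+N(x)$.
\end{description}

As $M$ has no closed causal curves, the points $x\in\Omega$ and $\lambda x$ are
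spacelike separated for all $\lambda\in H\setminus\{1\}$. We call $M$
{\em conformally static} if $\Omega$ is the future of a point.

\subsection{Phase space and deformations}\label{phase}

The phase space $\mathcal P$ consists of the conjugacy classes of holonomy
homomorphisms $\pi_1(S)\to P_3$. Since $\RR^3\cong\mathfrak{so}(2,1)$, the
translational component of the holonomy is an infinitesimal deformation of
$\Gamma$. This identifies $\mathcal P$ with the tangent bundle $T\tau_g$ of
Teichm\"uller space. Up to constant factors, the two Wilson loops of a closed curve
$c$, its mass $m_c$ and its spin $s_c$, are the hyperbolic length $\ell_c$ and its
differential $d\ell_c$ \cite{gm}.

For a simple closed curve $c$, the Hamiltonian flows of $m_c$ and $s_c$ with
respect to the Goldman symplectic form are grafting and earthquake along $c$
\cite{ich,ich3,source}. We allow weights of both signs. Both are twist flows in the
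sense of \cite{gol}: they can be represented by continuous families of
homomorphisms that are constant on the fundamental group of a chosen component of
$S\setminus c$. Grafting translates each fibre of $T\tau_g$ by a non-zero vector
times the weight.

We also need to control the causal relations under small deformations.

\begin{lemma}\label{stab}
Let $K\subset\Omega_H$ be compact. There is a finite set $F\subset H$ such that the
following holds for all homomorphisms $h:H\to P_3$ sufficiently close to the
inclusion: $K\subset\Omega_{h(H)}$, and $x\leq h(\lambda)y$ with $x,y\in K$ implies
$\lambda\in F$.
\end{lemma}
\begin{proof}
Choose a smooth function $\theta$ on $M$ with timelike gradient whose level sets
are Cauchy surfaces \cite{bs}. Choose a compact slab $B=\theta^\inv[a,b]$ whose
interior contains the image of $K$ and a strictly convex Cauchy surface. By the
Ehresmann--Thurston theorem \cite{ceg}, each $h$ near the inclusion is the holonomy
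of a flat metric on a neighbourhood of $B$. Its developing map can be chosen to
converge smoothly on compact sets to the original one as $h$ tends to the
inclusion.

For $h$ close enough, $\theta$ still has timelike gradient, so its level sets are
Cauchy surfaces, and the convex surface is still strictly convex. Causal curves in
$B$ then have length at most $C$ in a fixed Riemannian metric, with $C$ independent
of $h$. By maximality, the developing map embeds the universal cover $\tilde B$
into $\Omega_{h(H)}$ as the region between two Cauchy surfaces. This region is
causally convex, and it contains $K$ in the image of a fixed compact neighbourhood
$K_1\subset\tilde B$ of $K$. A causal segment from $x$ to $h(\lambda)y$ therefore
gives a curve of length at most $C$ from $K_1$ to $\lambda K_1$. Such curves exist
for only finitely many $\lambda$.
\end{proof}

\section{Measurements associated with returning lightrays}\label{meas}

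\subsection{Observers and their records}

An {\em observer} is a smooth, future directed timelike curve
$\gamma:[t_0,\infty)\to\Omega$, parametrised by eigentime. We put $p=\gamma(t_0)$.
With an accelerometer and a gyroscope, the observer knows $\gamma$ as a curve in
$\MM$ and can refer directions to a fixed Minkowski frame. We therefore fix
$\gamma$ and compare all holonomy groups $H$, of all genera, with $p\in\Omega_H$.

From $t_0$ on, the observer emits light in all directions. A lightray emitted at $t$
returns at $s$ with holonomy $\lambda=(v,\ba)\in H\setminus\{1\}$ if
\begin{align}
\bk=\lambda\gamma(s)-\gamma(t)
\end{align}
is future lightlike. We associate with it the quantities
\begin{align}\label{data}
R=-\bk\cdot v\dot\gamma(s),\qquad
\bn_e=\frac{\bk}{-\bk\cdot\dot\gamma(t)},\qquad \bn_r=\frac{v^\inv\bk}{R}.
\end{align}
The lightlike vectors $\bn_e,\bn_r$ encode the directions of emission and return.
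The number $R$ is the radius of the returning wavefront in the observer's rest
frame, which is measured by parallax.

The {\em record} $\mathcal R_H(t_1)$ is the set of tuples $(t,s,\bn_e,\bn_r,R)$ of
all returning lightrays with $t_0<t<s<t_1$. The {\em clock record}
$\mathcal C_H(t_1)$ is the set of their pairs $(t,s)$. Neither contains labels or
multiplicities.

For $p\ll q$ we define
\begin{align}
V(p,q)=\{\lambda\in H\;|\;p\ll\lambda q\},\qquad V_H(t_1)=V(p,\gamma(t_1)).
\end{align}
These sets contain $1$, are finite by Lemma \ref{stab} and grow with $t_1$. We
denote by $G_H(t_1)$ the group generated by $V_H(t_1)$, and we omit the index $H$
when it is clear.

\begin{lemma}\label{branch}
An element $\lambda\neq1$ contributes to $\mathcal R(t_1)$ if and only if
$\lambda\in V(t_1)$. Its lightrays then form a smooth family $s=s(t)$ over an open
interval, which we call its branch. One has $\dot s>0$ and
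\begin{align}\label{key}
\bk=\dot s\,R\,\bn_e,\qquad v\bn_r=\dot s\,\bn_e.
\end{align}
\end{lemma}
\begin{proof}
A lightray emitted at $t$ and returning before $t_1$ implies
$\gamma(t)\ll\lambda\gamma(t_1)$. Conversely, assume this relation. As $s$ runs
from $t$ to $t_1$, the timelike curve $\lambda\gamma(s)$ passes from outside the
future lightcone of $\gamma(t)$ to its inside. It misses the tip, because
$\lambda\gamma(s)$ and $\gamma(s)$ are spacelike separated. It therefore crosses
the cone once, transversally. The times $t>t_0$ with
$\gamma(t)\ll\lambda\gamma(t_1)$ form an open interval, which is non-empty exactly
if $\lambda\in V(t_1)$. Differentiating $\bk^2=0$ gives
$-\bk\cdot\dot\gamma(t)=\dot sR$, and \eqref{key} follows.
\end{proof}

In particular, the frequency shift $f_r/f_e=1/\dot s$ is contained in the record.

\subsection{Holonomies from lightrays}

We now show that an arbitrarily short piece of a branch determines its holonomy.

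\begin{lemma}\label{hol}
Suppose that the branches of $\lambda,\lambda'\in P_3$ have the same
$s,\bn_e,\bn_r$ on an interval. Then $\lambda=\lambda'$ if (a) the lightrays of
$\lambda$ on this interval are not all parallel, or (b) the branches also have the
same $R$.
\end{lemma}
\begin{proof}
An element of $SO^+(2,1)$ is determined by its values on two vectors that span a
timelike plane. In case (a), the second equation in \eqref{key} prescribes $v$ on
two independent lightlike vectors, so $v=v'$. Then $\ba-\ba'=\bk-\bk'$ is a
multiple of $\bn_e(t)$ for every $t$ and hence vanishes. In case (b), $\bk$ is known
from \eqref{key}, and $\lambda$ is determined by
\begin{align}\label{formula}
v\bn_r=\dot s\,\bn_e,\qquad v\dot\gamma(s)=\frac{\dot\gamma(t)+\dot\bk}{\dot s},
\qquad \ba=\gamma(t)+\bk-v\gamma(s).
\end{align}
\end{proof}

\begin{corollary}\label{record}
$\mathcal R_H(t_1)=\mathcal R_{H'}(t_1)$ if and only if $V_H(t_1)=V_{H'}(t_1)$ as
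subsets of $P_3$.
\end{corollary}
\begin{proof}
Suppose the records agree. The branch of $\lambda\in V_H(t_1)\setminus\{1\}$ is
covered by finitely many closed sets, on each of which it agrees with the branch of
some $\lambda'\in V_{H'}(t_1)$. One of these sets contains an interval, so
$\lambda=\lambda'$. By symmetry the two sets are equal. The converse follows from
Lemma \ref{branch}.
\end{proof}

To compare this with \cite{source}, consider an observer in free fall,
$\gamma(t)=t\bx+\bx_0$. If the lightrays of a branch are parallel, then
$\dot\bk=\dot s\,v\bx-\bx$ is a non-zero multiple of $\bn_e$. The lines $\gamma$
and $\lambda\gamma$ are then coplanar, which is the case $\nu_\lambda=0$ in
\cite[Theorem 5.1]{source}. In this case $v\bx$ is the unit vector in the span of
$\bx,\bn_e$ with $v\bx\cdot\bn_e=-1/\dot s$. So $v$ is still known without $R$, and
$\ba$ is known up to a multiple of $\bn_e$. If $\lambda^\inv\in V(t_1)$, its branch
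is recognised by its Lorentzian component. As the two lines do not meet in
$\Omega$, this branch fixes $\ba$ up to a multiple of the other lightlike direction
in their plane, and $\ba$ is determined.

The measurements of \cite{source} alone thus determine $V(t_1)$ whenever each of
its elements $\lambda\neq1$ satisfies $\nu_\lambda\neq0$ or
$\lambda^\inv\in V(t_1)$. This includes the comoving observers $\gamma(t)=t\bx$ in
conformally static spacetimes, for which $V(t_1)$ is closed under inversion.

\section{Topology of causal diamonds}\label{diamonds}

By Corollary \ref{record}, the observer knows the group $G(t_1)$. A priori this
could be any finitely generated subgroup of $H$, for instance the holonomy group of
a finite cover. We will see that causality excludes this. The argument is a
Lorentzian counterpart of the fact that the geodesic loops of length less than $2L$
at a point of a Riemannian surface generate the group carried by the ball of radius
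$L$.

For $p\ll q$ in $\Omega$ with images $\bar p,\bar q\in M$, the {\em causal diamond}
is $D=I^+(\bar p)\cap I^-(\bar q)\subset M$. We write
$I(x,y)=\{z\in\MM\,|\,x\ll z\ll y\}$.

\begin{theorem}\label{subsurf}
Let $p\ll q$, and let $G$ be the group generated by $V=V(p,q)$.
\begin{enumerate}
\item[(a)] There is a compact connected subsurface $\Sigma\subset S$ such that
$\pi_1(\Sigma)\to\pi_1(S)=H$ is injective with image $G$. Moreover,
\begin{align}\label{diam}
D\;\cong\;\Big(\bigcup_{\mu,\lambda\in G}I(\mu p,\lambda q)\Big)\Big/G.
\end{align}
\item[(b)] The following are equivalent: $G=H$; $G$ is not free; $V$ spans
$H_1(S,\mathbb Q)$. If they fail, there is a non-separating simple closed curve
disjoint from $\Sigma$.
\item[(c)] $G$ is generated by at most $3g-1$ elements of $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We identify $S$ with the orbit space of a timelike vector field on $M$. This
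gives an open equivariant projection $\pi:\Omega\to\tilde S$ whose fibres are
timelike curves. Let $U\subset S$ be the projection of $D$. Its preimage in
$\tilde S$ is the union of the connected open sets
\begin{align}
U_{\mu\lambda}=\pi\big(I(\mu p,\lambda q)\big),\qquad \mu,\lambda\in H.
\end{align}
The set $U_{\mu\lambda}$ is non-empty exactly if $\mu^\inv\lambda\in V$. In that
case it contains $\pi(\mu p)$ and $\pi(\lambda q)$, because $I(\mu p,\lambda q)$
contains the points of the fibres just after $\mu p$ and just before $\lambda q$.
Since $1\in V$ and $V$ generates $G$, the set
$W=\bigcup_{\mu,\lambda\in G}U_{\mu\lambda}$ is connected.

Suppose that $U_{\mu\lambda}$ meets $U_{\mu'\lambda'}$. Then there are points
$x\in I(\mu p,\lambda q)$ and $x'\in I(\mu'p,\lambda'q)$ on the same fibre. They are
causally related, say $x\leq x'$. This gives
\begin{align}
\mu p\ll x\leq x'\ll\lambda'q,
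\end{align}
so $\mu^\inv\lambda'\in V$, and $\mu,\lambda,\mu',\lambda'$ all lie in one left
coset of $G$. The translates of $W$ by different cosets are therefore disjoint, and
they cover the preimage of $U$. This proves \eqref{diam}. It also shows that $U$ is
connected and that the image of $\pi_1(U)$ in $H$ is the stabiliser $G$ of $W$.

If $G$ is trivial, let $\Sigma$ be a small disc around the basepoint. Otherwise,
choose a compact connected subsurface of $U$ that contains loops representing the
elements of $V$, and let $\Sigma$ be its union with all complementary discs. The
image of $\pi_1(\Sigma)$ is still $G$. A disc bounded by a boundary curve of
$\Sigma$ would either contain $\Sigma$ or be a complementary disc, and both are
impossible. Hence $\pi_1(\Sigma)\to\pi_1(S)$ is injective.

(b) If $\Sigma=S$, all three statements hold. Otherwise $\Sigma$ has boundary, so
$G$ is free and $G\neq H$. A component of $S\setminus\Sigma$ is not a disc, so it
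has positive genus or at least two boundary curves. As $\Sigma$ is connected, in
both cases it contains a simple closed curve $c$ that does not separate $S$. The
intersection number with $c$ is a non-zero linear form on $H_1(S,\mathbb Q)$ that
vanishes on $V$.

(c) For $q'\ll q$ close to $q$ we have $V(p,q')=V$. The future lightcones of the
points $\lambda^\inv p$, $\lambda\in V\setminus\{1\}$, meet pairwise in curves. We
can thus choose $q'$ such that the segment $[p,q']$ misses these curves. As $z$
moves from $p$ to $q'$, the set $V(p,z)$ starts as $\{1\}$ and gains one element at
a time. This yields a chain
$\{1\}=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_n=G$ in which each group arises
from the previous one by adjoining a single element of $V$. The corresponding sets
$U$ are nested, so the subsurfaces in (a) can be chosen with $\Sigma_i$ in the
interior of $\Sigma_{i+1}$. Put
\begin{align}
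\kappa(\Sigma)=1-\chi(\Sigma)+\text{genus}(\Sigma).
\end{align}
No component of $\Sigma_{i+1}\setminus\Sigma_i$ is a disc. So $\chi$ does not
increase along the chain, and the genus does not decrease. If both were unchanged
in a step, all components would be annuli with a single boundary curve on
$\Sigma_i$, and we would have $G_{i+1}=G_i$. Hence $\kappa$ increases strictly. As
$\kappa(\Sigma_0)=0$ and $\kappa(\Sigma_n)\leq\kappa(S)=3g-1$, we obtain
$n\leq3g-1$.
\end{proof}

\section{Reconstruction of spacetime geometry}\label{recon}

\subsection{The reconstruction time}

We define the {\em reconstruction time} of an observer as
\begin{align}
t_*=\inf\{t_1>t_0\;|\;V(t_1)\text{ spans }H_1(S,\mathbb Q)\}.
\end{align}
Since $\ll$ is an open relation, Theorem \ref{subsurf} shows that $G(t_1)=H$ if and
only if $t_1>t_*$. We call $t_1$ {\em regular} if no point $\lambda\gamma(t_1)$
lies on the future lightcone of $p$. By Lemma \ref{stab}, only finitely many times
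in a bounded interval are not regular.

\begin{lemma}\label{local}
Let $t_1$ be regular, and let $h:H\to P_3$ be sufficiently close to the inclusion.
Then $p\in\Omega_{h(H)}$, and $\mathcal R_{h(H)}(t_1)=\mathcal R_H(t_1)$ if and only
if $h$ is the identity on $G_H(t_1)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{stab} to $K=\{p,q\}$ with $q=\gamma(t_1)$. For each of the finitely
many $\lambda\in F$, the point $\lambda q$ lies strictly inside or strictly outside
the future lightcone of $p$, and this persists for $h(\lambda)q$. Hence
$V_{h(H)}(t_1)=h(V_H(t_1))$. For $h$ close to the inclusion, this set equals the
finite set $V_H(t_1)$ only if $h$ fixes each of its elements. The claim follows
from Corollary \ref{record}.
\end{proof}

\begin{theorem}\label{main}
For every spacetime $M=\Omega_H/H$ of genus $g\geq2$ and every observer, $t_*$ is
finite, and the following holds.
\begin{enumerate}
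\item[(a)] If $t_1>t_*$, any spacetime of any genus with the same record at $t_1$
has holonomy group $H$. This group is generated by the holonomies \eqref{formula}
of at most $3g-1$ branches in the record.
\item[(b)] If $t_1<t_*$, there are uncountably many pairwise non-isometric
spacetimes of genus $g$ with the same record at $t_1$. Their causal diamonds
between $\gamma(t_0)$ and $\gamma(t_1)$ are isometric, by isometries that preserve
the worldline.
\item[(c)] The record shows whether $t_1>t_*$: this is the case if and only if the
Lorentzian components of the measured holonomies generate a cocompact group.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C\subset\{T=1\}$ be a compact set that projects onto $M_1$. Every point of
$M_T$ has a lift $r(z)+TN(z)$ with $z\in C$. For large $T$, all these lifts lie in
the future of every point of a given compact set $K\subset\Omega$. Taking $K=\{p\}$
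gives a Cauchy surface $M_{T'}\subset I^+(\bar p)$. Taking for $K$ a set that
projects onto $M_{T'}$ shows that $M_{T'}$ lies in the past of every point of large
cosmological time. As $T(\gamma(t))\geq t-t_0$, the diamond eventually contains
$M_{T'}$. Then $U=S$ in the proof of Theorem \ref{subsurf}, so $t_*<\infty$.

(a) If $H'$ has the same record, Corollary \ref{record} gives
$G_{H'}(t_1)=G_H(t_1)=H$. This group is not free. Theorem \ref{subsurf} (b), applied
to $H'$, yields $H'=G_{H'}(t_1)=H$. The bound is Theorem \ref{subsurf} (c).

(b) Choose a regular time $t_2\in(t_1,t_*)$ and a non-separating simple closed
curve $c$ disjoint from the subsurface of $G(t_2)$. Grafting along $c$ with weight
$w$ gives homomorphisms $h_w$ that are the identity on $G(t_2)$. By Lemma
\ref{local}, for small $w$ the record is unchanged at $t_2$, and hence at $t_1$.
The diamonds agree because \eqref{diam} depends only on $G(t_1)$ and $\gamma$.
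Different weights give different points of $\mathcal P$, and an isometry class of
spacetimes corresponds to countably many points of $\mathcal P$.

(c) By Theorem \ref{subsurf}, $G(t_1)$ is either $H$ or free, and a free Fuchsian
group is not cocompact.
\end{proof}

A signal that leaves the worldline after $t_0$ and reaches it again before $t_1$
stays in the causal diamond. Part (b) therefore applies equally to experiments with
test particles, or with mirrors and probes launched by the observer. None of them
can improve on $t_*$. Background radiation as in \cite{bms} is not emitted by the
observer and is not subject to this limit.

For a comoving observer in a conformally static spacetime, the lightrays return at
$s=te^{d(\bx,v\bx)}$ \cite{icht}. Thus $t_*=t_0e^L$, where $L$ is the least number
such that the geodesic loops of length at most $L$ at the observer's position span
$H_1(\hyp/\Gamma,\mathbb Q)$. The procedure in \cite{ichb} waits until
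$t_0e^{2d_{max}}$, where $d_{max}$ is the largest distance from $\bx$ to a corner of
its Dirichlet region. The side pairings of this region generate $\Gamma$ and move
$\bx$ by less than $2d_{max}$, so $t_*$ is always strictly earlier.

\subsection{Geometry transformations and observables}

We now describe what remains unknown before $t_*$. Let $t_1<t_*$ be regular, and
let $\Sigma$ be the subsurface of $G=G(t_1)$. Denote by
$\mathcal F\subset\mathcal P$ the set of holonomies that agree with those of $M$ on
$G$ up to conjugation. By Lemma \ref{local}, the spacetimes near $M$ that produce
the same record, for a suitably placed nearby observer, are those in $\mathcal F$.

Choose a pants decomposition of $S$ that contains the essential boundary curves of
$\Sigma$. Let $b$ be the number of pants curves isotopic to boundary curves of
$\Sigma$, and let $i$ be the number of other pants curves in $S\setminus\Sigma$.

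\begin{theorem}\label{fibre}
$\mathcal F$ is a submanifold of $\mathcal P$ diffeomorphic to $\RR^{2(b+2i)}$. It is
the orbit of $M$ under the Hamiltonian flows of the Wilson loops $m_c,s_c$ of the
essential simple closed curves $c$ disjoint from $\Sigma$, that is, under finite
sequences of graftings and earthquakes along such curves.
\end{theorem}
\begin{proof}
Put $d=b+2i$. In Fenchel--Nielsen coordinates \cite{buser}, restricting a Fuchsian
representation to $G$ up to conjugation forgets exactly $d$ coordinates. These are
the twists of the $b$ boundary curves and the lengths and twists of the $i$ curves
in the complement. Restriction of $P_3$-valued holonomies is the differential of
this projection. So its fibre $\mathcal F\subset T\tau_g$ is diffeomorphic to
$\RR^{2d}$.

At each point of $\tau_g$, the differentials $d\ell_c$ of the curves disjoint from
$\Sigma$ span a space of dimension at least $d$. The $b+i$ pants curves contribute
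their length coordinates. For each of the $i$ curves $\alpha$, take a simple curve
$\beta\subset S\setminus\Sigma$ that crosses $\alpha$ and no other pants curve. The
lengths of $\beta$ and of its Dehn twist along $\alpha$ depend on the twist of
$\alpha$ and on no other twist. As functions of this twist they are strictly convex
\cite{kerck} and are translates of each other. They have no common critical point,
so one of them contributes a further independent differential.

If $d$ of the functions $\ell_c$ have independent differentials at a point of
$\tau_g$, the corresponding $2d$ functions $m_c,s_c$ have independent differentials
at all points of $T\tau_g$ above it. Their Hamiltonian vector fields are then
independent as well. The flows preserve $\mathcal F$ by Section \ref{phase}, so
these vector fields span its tangent space. All orbits are therefore open in
$\mathcal F$. As $\mathcal F$ is connected, there is only one.
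\end{proof}

The Wilson loops thus have two complementary roles. Those of the curves in $\Sigma$
have been measured by the time $t_1$. Those of the curves outside $\Sigma$ generate
the changes of geometry that the observer cannot yet detect.

\section{A lower bound on the cosmological time}\label{cosmo}

The reconstruction time depends on the spacetime and on the motion of the observer.
In this section we show that it obeys a bound which depends only on the genus. We
first compare causal relations in $\Omega$ with distances in $\hyp$.

\begin{lemma}\label{gauss}
If $x,y\in\Omega$ and $x\leq y$, then
$d(N(x),N(y))\leq\log\big(T(y)/T(x)\big)$.
\end{lemma}
\begin{proof}
Put $\delta=r(y)-r(x)$ and $u=T(y)N(y)-T(x)N(x)$. By \eqref{ct} we have
$\delta\cdot N(x)\leq0\leq\delta\cdot N(y)$. So $u\cdot\delta\geq0$. Moreover,
$\delta$ is orthogonal to a convex combination of $N(x)$ and $N(y)$, which is
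timelike, so $\delta^2\geq0$. This gives
\begin{align*}
0\geq(u+\delta)^2\geq u^2=2T(x)T(y)\Big(\cosh d(N(x),N(y))
-\cosh\log\frac{T(y)}{T(x)}\Big).
\end{align*}
The claim follows because $T(y)\geq T(x)$.
\end{proof}

Let $L_g$ be the side length of the regular hyperbolic $(4g+2)$-gon of area
$4\pi(g-1)$. Its angles are $2\pi/(2g+1)$, and hyperbolic trigonometry gives
\begin{align}
2\cosh(L_g/2)=1\big/\sin\tfrac{\pi}{4g+2}.
\end{align}
The next proof adapts the shortest basis argument for loops on a surface
\cite{gromov,ew} to two basepoints.

\begin{lemma}\label{arcs}
Let $Z$ be a set of two points on a closed oriented hyperbolic surface $X$ of genus
$g$. If the paths of length at most $L$ with endpoints in $Z$ span
$H_1(X,Z;\mathbb Z_2)$, then $L\geq L_g$.
\end{lemma}
\begin{proof}
Order the geodesic arcs with endpoints in $Z$ by length, and keep each arc whose
class is not in the span of the preceding ones. This gives a basis of $2g+1$ arcs of
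length at most $L$. No basis arc is homologous to a sum of strictly shorter paths.

Cut a basis arc $\alpha=\alpha'\alpha''$ at an interior point $z$, and let $\sigma$
be a shortest path from $z$ to $Z$. Then
$[\alpha]=[\alpha'\sigma]+[\sigma^\inv\alpha'']$, and neither path on the right is
longer than $\alpha$. If $z\in Z$, both are strictly shorter. If $\sigma$ is
transverse to $\alpha$ at $z$, both have a corner and can be shortened. Both cases
are excluded. Hence $\alpha$ is a maximal geodesic in $X\setminus Z$, and at each
interior point it is tangent to every shortest path to $Z$. Two strands of basis
arcs through a common interior point are thus tangent to each other and coincide.

The basis arcs therefore form an embedded graph with two vertices and $2g+1$ edges.
Its complement is connected, because the edges are independent in homology. It has
Euler characteristic $1$ and is thus a disc. A lift of this disc to $\hyp$ has area
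$4\pi(g-1)$. Its convex hull is a polygon with at most $4g+2$ vertices and
perimeter at most $(4g+2)L$. Among hyperbolic polygons with at most $n$ vertices
and given perimeter, the regular $n$-gon has the largest area \cite{bezdek,cln}. So
the regular $(4g+2)$-gon of side $L$ has area at least $4\pi(g-1)$, which means
$L\geq L_g$.
\end{proof}

\begin{theorem}\label{bound}
For every spacetime of genus $g$ and every observer,
\begin{align}
T(\gamma(t_*))\;\geq\;e^{L_g}\,T(\gamma(t_0)).
\end{align}
For each $g\geq2$ the constant is optimal, even among observers in free fall in
conformally static spacetimes.
\end{theorem}
\begin{proof}
Let $t_1>t_*$, $q=\gamma(t_1)$ and $L=\log(T(q)/T(p))$. By Lemma \ref{gauss}, for
each $\lambda=(v,\ba)\in V(t_1)$ the geodesic from $N(p)$ to $vN(q)$ has length at
most $L$. It projects to a path $\alpha_\lambda$ on $X=\hyp/\Gamma$. All these paths
have the same endpoints $P,Q$. We may assume $P\neq Q$, by moving $N(q)$ slightly at
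the cost of an arbitrarily small increase of $L$. The loops
$\alpha_\lambda\alpha_1^\inv$ generate $\pi_1(X)$, so the paths $\alpha_\lambda$
span $H_1(X,\{P,Q\};\mathbb Z_2)$. Lemma \ref{arcs} gives $L\geq L_g$, and we let
$t_1$ tend to $t_*$.

To prove optimality, glue the opposite sides of the regular $(4g+2)$-gon of side
$L_g$. This yields a surface $\hyp/\Gamma$ of genus $g$ with two vertices joined by
$2g+1$ edges. Let $\bx,\bx'\in\hyp$ be the ends of one side. The edges lift to
segments from $\bx$ to points $v\bx'$, and these elements $v$ generate $\Gamma$. In
the conformally static spacetime $I^+(0)/\Gamma$, take $p=\bx$ and $q=e^L\bx'$ with
$L>L_g$. Then $p\ll vq$ for all these $v$, including $v=1$. For the observer on the
straight line from $p$ through $q$, we obtain
$T(\gamma(t_*))<e^LT(\gamma(t_0))$.
\end{proof}

The factor $e^{L_g}$ is asymptotic to $(4g+2)^2/\pi^2$. For $g=2$ it equals
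$(\varphi+\sqrt\varphi)^2\approx8.35$, where $\varphi$ is the golden ratio. There is
no analogous bound on the eigentime. In the example above, the eigentime between
$p$ and $q$ is $\sqrt{2e^L(\cosh L-\cosh L_g)}$, which tends to zero as $L\to L_g$.

\section{Measurements with a clock}\label{clocks}

\subsection{Generic observers}

We now discard the directions and the radius $R$ and keep only the clock record
$\mathcal C_H(t_1)$. The worldline $\gamma$ is still known to the observer. Let
$\mathcal W$ be the set of smooth, future directed timelike curves $\RR\to\MM$ of
infinite length towards the future, with arbitrary parametrisation. It is open in
the Whitney $C^\infty$-topology and hence a Baire space. The dimension count below
is of the type used for identifying parameters from generic experiments
\cite{sontag}.

\begin{theorem}\label{clock}
There is a residual, and hence dense, subset of $\mathcal W$ with the following
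property. For each worldline in it, all $t_0<t_1$ and all spacetimes $H,H'$ whose
domains contain $\gamma(t_0)$,
\begin{align}
\mathcal C_H(t_1)=\mathcal C_{H'}(t_1)\quad\Longleftrightarrow\quad
V_H(t_1)=V_{H'}(t_1).
\end{align}
For these observers, the results of Section \ref{recon} hold for the clock record,
with the same time $t_*$.
\end{theorem}
\begin{proof}
By the argument for Corollary \ref{record}, it suffices to show that for generic
$\gamma$ no two distinct elements $\lambda,\lambda'\in P_3$ have the same function
$s(t)>t$ on an interval. This property does not depend on the parametrisation of
$\gamma$.

For $\lambda=(v,\ba)$, put $\bk=\lambda y-x$ and $f_\lambda(x,y)=\bk^2$, so that
$df_\lambda=2(v^\inv\bk\cdot dy-\bk\cdot dx)$. Primes refer to $\lambda'$. We define
two families of subsets of the space $\RR^{12}$ of tuples $(x,\dot x,y,\dot y)$.

The set $A_{\lambda\lambda'}$ consists of the tuples for which
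$f_\lambda=f_{\lambda'}=0$, the differentials $df_\lambda,df_{\lambda'}$ are
independent, and
\begin{align}\label{bil}
(\bk\cdot\dot x)(\bk'\cdot v'\dot y)=(\bk'\cdot\dot x)(\bk\cdot v\dot y).
\end{align}
The first conditions confine $(x,y)$ to a set of dimension at most $4$. If
\eqref{bil} held for all $\dot x,\dot y$, we would have $\bk'=c\bk$ and
$v'^{\inv}\bk'=c\,v^\inv\bk$ for some $c\in\RR$, and hence
$df_{\lambda'}=c\,df_\lambda$. So \eqref{bil} is a non-trivial equation, and
$\dim A_{\lambda\lambda'}\leq9$.

For a lightlike vector $\bn$ with $n^0=1$, the set $B_{\lambda\bn}$ is defined by
$\bk\in\RR\bn$ and $\det(\bn,\dot x,v\dot y)=0$. It also has dimension $9$.

The pairs $(\lambda,\lambda')$ depend on $12$ parameters and the pairs
$(\lambda,\bn)$ on $7$. Therefore
\begin{align}
Y=\bigcup_{\lambda,\lambda'}(A_{\lambda\lambda'})^{13}\;\cup\;
\bigcup_{\lambda,\bn}(B_{\lambda\bn})^{13}\;\subset\;(\RR^{12})^{13}
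\end{align}
is a semialgebraic set of codimension at least $3\cdot13-12=27$. It is a finite
union of submanifolds of at least this codimension. By the multijet transversality
theorem \cite[Theorem II.4.13]{gg}, for a residual set of curves the map
\begin{align}
(u_j,s_j)_{j=1}^{13}\mapsto
\big(\gamma(u_j),\dot\gamma(u_j),\gamma(s_j),\dot\gamma(s_j)\big)_{j=1}^{13},
\end{align}
defined for $26$ pairwise distinct parameters, is transverse to these submanifolds.
As $26<27$, it misses $Y$.

Now suppose that $\lambda\neq\lambda'$ have the same function $s(t)$ on an
interval, and consider the tuples
$(\gamma(t),\dot\gamma(t),\gamma(s),\dot\gamma(s))$. Differentiating
$\bk^2=\bk'^2=0$ shows that they satisfy \eqref{bil}. If $df_\lambda$ and
$df_{\lambda'}$ are independent at some point, the tuples lie in
$A_{\lambda\lambda'}$ on a subinterval. Otherwise the two branches have the same
$\bn_e$ and $\bn_r$ throughout. By Lemma \ref{hol} (a), $\bk$ is then always a
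multiple of a fixed vector $\bn$. So is
$\dot\bk=\dot s\,v\dot\gamma(s)-\dot\gamma(t)$, and the tuples lie in
$B_{\lambda\bn}$.

In both cases, choose $13$ distinct times $u_j$ in a sufficiently short
subinterval. As $s(t)>t$ and $\dot s>0$, the $26$ numbers $u_j,s(u_j)$ are
distinct. They give a point of $Y$, which is a contradiction.
\end{proof}

The residual set does not depend on the spacetime or on its genus. An arbitrarily
small deviation from free fall, chosen in advance, thus allows the observer to
dispense with all optical measurements except the return times.

\subsection{Observers in free fall}

The restriction to generic worldlines cannot be removed. We show this by a variant
of Sunada's construction \cite{sunada}. Related pointed examples are known for
planar domains \cite{bcds} and for pairs of points on a single hyperbolic surface
\cite{fkx}. Here the surfaces themselves must be non-isometric. We ensure this by
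counting with the commensurator, as in \cite{mcr}.

\begin{theorem}\label{homophonic}
There are arbitrarily large families of pairwise non-isometric, conformally static
spacetimes of equal genus with observers in free fall whose clock records agree at
all times, even if they are counted with multiplicities.
\end{theorem}
\begin{proof}
Let $\mathbb F$ be the field with $2^{2j}$ elements, $m=2^{2j}-1$ and $\omega$ a
generator of $\mathbb F^*$. Choose a non-arithmetic cocompact Fuchsian group
\begin{align}
\Delta=\langle a,b,c_1,c_2\;|\;[a,b]c_1c_2=c_1^m=c_2^m=1\rangle.
\end{align}
This is possible because these groups have continuous moduli, while only countably
many conjugacy classes are arithmetic. Define a surjection $\phi$ from $\Delta$
onto the affine group $\mathbb F\rtimes\mathbb F^*$ by
\begin{align*}
\phi(a):z\mapsto z+1,\qquad \phi(b)=\text{id},\qquad
\phi(c_1)=\phi(c_2)^\inv:z\mapsto\omega z.
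\end{align*}
For $w\in\mathbb F$, let $\Delta_w$ be the preimage of the translation by $w$. For
each $j$-dimensional $\mathbb F_2$-subspace $E\subset\mathbb F$, put
$\Gamma_E=\bigcup_{w\in E}\Delta_w$. These subgroups all have the same finite
index. They are torsion free, because a non-trivial torsion element is conjugate to
a power of $c_1$ or $c_2$ and is not mapped to a translation.

Let $\bx\in\hyp$ be the fixed point of $c_1$. Conjugation by $c_1$ maps $\Delta_w$
bijectively to $\Delta_{\omega w}$ and preserves $d(\bx,v\bx)$. The distances
$d(\bx,v\bx)$, $v\in\Delta_w$, counted with multiplicity, are therefore the same
for all $w\neq0$. So the distances for $v\in\Gamma_E$ do not depend on $E$. The
observer $\gamma(t)=t\bx$ in $I^+(0)/\Gamma_E$ receives lightrays at
$s=te^{d(\bx,v\bx)}$, and the clock records agree.

If two of these spacetimes are isometric, so are their surfaces $M_1$. The two
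groups are then conjugate by an element of the commensurator $\hat\Delta$ of
$\Delta$ in $\text{Isom}(\hyp)$. As $\Delta$ is non-arithmetic, $\hat\Delta$ is
discrete by Margulis' theorem \cite{margulis}. Its coarea is at least $\pi/42$ and
that of $\Delta$ is less than $4\pi$, so $[\hat\Delta:\Delta]<168$. The
$\Delta$-conjugates of $\Gamma_E$ are the groups $\Gamma_{\omega^nE}$, of which
there are at most $m$. Each isometry class thus arises from at most $168m$
subspaces. There are at least $2^{j^2}$ subspaces, and $2^{j^2}/168m$ tends to
infinity with $j$.
\end{proof}

\section{Concluding remarks}

We have identified the time at which a flat (2+1)-spacetime becomes measurable for
a given observer, together with the degrees of freedom that are undetermined before
it. Our results assume exact measurements and leave open the single instant
$t_1=t_*$. We do not know if the number $3g-1$ in Theorem \ref{main} can always be
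lowered to $2g$, the rank of $\pi_1(S)$.

Parts (a) and (b) of Theorem \ref{subsurf} use only global hyperbolicity and the
topology of the Cauchy surface. This suggests similar reconstruction theorems for
non-vanishing cosmological constant, where horizons may prevent $t_*$ from being
finite. We have not treated this case here.

\end{document}
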